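\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{mechanism}{Mechanism}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\tot}{sum}

\title{An Independent Majority Can Replace the Ground Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strictly proper scoring rule pays a forecast for its accuracy, but it needs the outcome. The surrogate scoring rules of Liu, Wang and Chen use peers' reports instead. They recover the score in the limit of many tasks and peers, provided that no agents share side information, collude, or change strategy between tasks. We show that only a majority of the peers need to meet these conditions, and that recovery can be exact with finitely many tasks. Suppose that an unknown set of $t$ peers behaves arbitrarily, possibly knowing the outcomes and acting together with the forecaster. With $2t+3$ peers, the order of the prior probabilities and a nondegeneracy bound, the principal can generate a label that has exactly the law of the true outcome passed through a known symmetric noise. The coalition has no influence on this law, and the expected number of tasks is finite. Every strictly proper scoring rule, for any finite number of outcomes, is thereby implemented without verification. With $2t$ peers, no scoring mechanism is strictly proper. When the number of tasks is fixed in advance, the threshold moves from one half to one third: for $t\ge1$, exact recovery up to a positive factor is possible with $3t+1$ peers and impossible with $3t$.
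\end{abstract}

\section{Introduction}

Strictly proper scoring rules (SPSR) \cite{brier,gr} do two jobs for a principal who will eventually see the outcome of an event. They make honest forecasting optimal, and they measure how good each forecast was. In information elicitation without verification, the principal sees only what other agents report. Liu, Wang and Chen \cite{ssr} showed that both jobs can still be done asymptotically. Their surrogate scoring rules (SSR) treat a peer's report as a noisy copy of the outcome, learn its error rates from many tasks, and correct for them.

That result assumes that all agents have conditionally independent signals and that each applies one strategy to every task. A principal cannot enforce either condition. Two forecasters may read the same source, consult the same language model, or be the same person. Independence is usually defended on the ground that side information makes elicitation impossible \cite{ssr,water}. This is true when everyone shares the side information, but it leaves the following question open:
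\begin{center}
\emph{How many agents can share information and collude before peer reports\\
stop being an exact substitute for the ground truth?}
\end{center}
One might expect the answer to be zero. SSR sometimes picks the forecaster's accomplice as its reference. A majority vote is also biased, since honest peers are noisy and the accomplice is sometimes pivotal. More tasks remove neither bias.

We show that the answer is one half of the peers, or one third if the number of tasks is fixed in advance. Let at most $t$ of the forecaster's $n$ peers be \emph{irregular}, meaning that they need not satisfy the assumptions above. The principal does not know who they are, and does not know anyone's error rates. Table~\ref{tab} gives the thresholds.

\begin{table}[h]
\centering\small
\begin{tabular}{lllll}
\toprule
Number of tasks & Irregular peers & Expected payment & Sufficient $n$ & Necessary $n$\\
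\midrule
Infinite & correlated & true score & $\max(2t+1,t+3)$ & $2t+1$\\
Random, finite mean & arbitrary & true score & $2t+3$ & $2t+1$\\
Fixed & correlated & $\lambda\cdot{}$true score & $\max(3t+1,3)$ & $3t+1$\\
\bottomrule
\end{tabular}
\caption{``Correlated'' allows any joint behaviour with the forecaster that is i.i.d.\ across tasks. The second row uses a known nondegeneracy bound. In the third row, the prior is known or is reported by the forecaster, and $\lambda$ does not depend on her report.}
\label{tab}
\end{table}

We begin with a stylized setting in which error rates are known. There we debias each peer separately and feed the results into the \emph{multilinear extension} of the majority function. This cancels the influence of a minority exactly. The main work is then to remove the knowledge of error rates without leaving any estimation error that a coalition could exploit.

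Our contributions are the following.
\begin{itemize}
\item With $2t+3$ peers, the principal can generate a noisy ground truth with exactly known error rates (Theorem~\ref{thm:main}). Elicitation without verification thus reduces, with no error, to the known-noise setting of \cite{ssr}. To our knowledge this is new even for $t=0$.
\item Consequently, under every joint deviation of at most $t$ agents, each agent's expected payment is the one she would receive with verification (Corollary~\ref{cor:game}). The deviators may pool signals, make side payments and vary their behaviour from task to task.
\item With $C$ outcomes, $\max(3t+1,3)$ peers and $O((t+1)C^3)$ tasks suffice for a dominantly truthful mechanism that recovers any SPSR up to scale and needs no nondegeneracy bound (Theorem~\ref{thm:fixed}).
\item The fractions one half and one third are optimal, even if the principal knows the prior and the outcomes of all other tasks (Theorem~\ref{thm:lower}).
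\end{itemize}
These are feasibility results. The constants in our mechanisms grow quickly with $t$.

\paragraph{Organization.}
Sections~\ref{sec:pre} and~\ref{sec:model} give the preliminaries and the model. Section~\ref{sec:known} treats known error rates, and Section~\ref{sec:main} treats the general problem. Section~\ref{sec:lower} states the lower bounds, and Section~\ref{sec:con} concludes. All proofs not given in the text are in the Appendix.

\subsection{Related work}

The closest work is \cite{ssr}. Its finite-sample analysis recovers the score up to an error $O(1/N+\sqrt{\log M/M})$ with $N$ independent agents and $M$ binary tasks. Proxy scoring rules \cite{proxy} are exact but assume that an unbiased proxy is given. Kong and Schoenebeck \cite{water} elicit forecasts in equilibrium from a known prior and independent signals. Zheng, Yu and Chen \cite{limits} study which problems scoring mechanisms can solve.

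For categorical reports, Kong's determinant mechanism \cite{dmi} is exactly dominantly truthful with finitely many tasks. The limits of that approach are studied in \cite{aznag,kong26}, and \cite{aznag} also uses a random number of tasks. These mechanisms pay for dependence between reports rather than for accuracy. Frongillo \cite{frongillo} shows that the dominance guarantee of \cite{dmi} fails once strategies may depend on several tasks jointly.

Collusion and shared cheap signals are long-standing obstacles in peer prediction \cite{gao}. Jurca and Faltings \cite{jf} design collusion-resistant payments for a known signal distribution, and a one-half threshold already appears in their analysis. Han et al.\ \cite{han} determine the coalition sizes that the original peer prediction mechanism tolerates when colluders do not pool signals. Schoenebeck, Yu and Zhang \cite{rowdy} tolerate adversarial agents with approximate incentive guarantees. Zhang et al.\ \cite{llm} handle shared signals that the principal can also sample. Adversarial crowdsourcing \cite{svc,ka} estimates labels or worker qualities approximately. We are not aware of an earlier method that recovers proper scores exactly in the presence of unknown noise and even one unidentified accomplice.

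Several of our tools are borrowed. Debiasing a single noisy label is due to Natarajan et al.\ \cite{natarajan}, and identification from three independent views goes back to Kruskal \cite{kruskal}. Our use of determinants of reports follows \cite{dmi}. Lemma~\ref{lem:factory} adapts the theory of Bernoulli factories \cite{ko,hnp} and randomized telescoping \cite{rg}. Such factories were first used to obtain exact incentives by Dughmi et al.\ \cite{dhkn}. Our two thresholds resemble those of secure multiparty computation \cite{bgw,rb}, although here the honest parties run no protocol.

\section{Preliminaries}\label{sec:pre}

Outcomes lie in $[C]=\{1,\dots,C\}$ with $C\ge2$, and a forecast is a probability vector on $[C]$.

\begin{definition}
A real-valued function $S(q,y)$ is a \emph{strictly proper scoring rule} if $\E_{y\sim p}S(p,y)>\E_{y\sim p}S(q,y)$ for all forecasts $p\ne q$.
\end{definition}

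The logarithmic rule is included by restricting to forecasts of full support. We write $e_c$ for a standard basis vector, $\tot(u)$ for the sum of the coordinates of $u$, and $\|u\|$ for its $\ell_1$ norm. The norm of a polynomial is that of its coefficient vector.

\paragraph{Debiasing one label.}
A \emph{confusion matrix} is a row-stochastic $C\times C$ matrix $A$. Suppose $A$ is invertible and $z$ is drawn from its row $y$. Then row $z$ of $A^{-1}$ has mean $e_y$, and its entries sum to one. Using these entries as weights on $S(q,1),\dots,S(q,C)$ gives the surrogate score of \cite{natarajan,ssr}.

\section{Our model}\label{sec:model}

\subsection{Model of information structure}

We fix one agent, the \emph{forecaster}, and call the other $n$ agents her \emph{peers}. Every agent can be scored in the same way. Tasks $k=1,2,\dots$ have outcomes $y_k\in[C]$, which the principal never sees. Each agent reports a forecast on each task issued. As in \cite{ssr}, the principal privately draws a \emph{prediction signal} $z_{j,k}\in[C]$ from peer $j$'s forecast on task $k$.

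Tasks are issued one at a time, and agents receive no feedback until the mechanism ends. We can therefore define reports on all tasks, as those that would be made if the task were issued.

An unknown set of at most $t$ peers is \emph{irregular}, and the others are \emph{regular}. Let $\Omega$ consist of all outcomes, together with all private information, reports and prediction signals of the forecaster and the irregular peers. Let $\Omega_k$ be the part of $\Omega$ that belongs to task $k$.

\begin{assumption}\label{a:regular}
Each regular peer $j$ has a confusion matrix $A_j$. Given $\Omega$, the prediction signals of the regular peers on all tasks are mutually independent, and $z_{j,k}$ is drawn from row $y_k$ of $A_j$.
\end{assumption}

This is what the assumptions of \cite{ssr} imply, imposed on the regular peers only. Their matrices are unknown and may differ, and they need not be truthful. A peer whose signals leak to the coalition must be counted as irregular.

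We call a regular peer \emph{informative} if $A_j$ is invertible. A truthful peer with posterior $q$ and prior $\pi$ has $A_j(c,c')=\E[q_cq_{c'}]/\pi_c$. She is therefore informative exactly when her posteriors span $\R^C$. For binary tasks, this says that her signal is not independent of the outcome.

\begin{assumption}\label{a:tasks}
Each $y_k$ is drawn from a prior $\pi$, independently of all outcomes, signals and reports on earlier tasks.
\end{assumption}

\begin{assumption}\label{a:order}
The principal knows that $\pi_1>\dots>\pi_C>0$.
\end{assumption}

For $C=2$, Assumption~\ref{a:order} is the one bit of prior information used in \cite{ssr}. Some such information is needed, because renaming the outcomes does not change the law of the reports.

These three assumptions hold throughout. They allow the forecaster and the irregular peers to know the outcome of every task issued so far, to communicate, and to behave differently on each task. Individual results use one of two further conditions.
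\begin{itemize}
\item The environment is \emph{consistent} if $\Omega_1,\Omega_2,\dots$ are i.i.d. The forecaster and the irregular peers may still be arbitrarily correlated within a task.
\item The environment is \emph{$\sigma$-separated}, for $\sigma>0$, if $|\det A_j|\ge\sigma$ for all regular $j$, $\pi_C\ge\sigma$, and $\pi_c-\pi_{c+1}\ge\sigma$ for all $c<C$.
\end{itemize}

\subsection{Mechanism design goals}

We score the forecast $q$ on task 1, and use the later tasks for calibration.

\begin{definition}
A random vector $V\in\R^C$, computed from the peers' reports and the principal's coins, is an \emph{exact surrogate with scale $\lambda$} if $\E[V\mid\Omega_1]=\lambda e_{y_1}$. The constant $\lambda$ may depend on the environment.
\end{definition}

\paragraph{Quantifying the value of information.}
Since $q$ is part of $\Omega_1$, the payment $R=\sum_cV_cS(q,c)$ satisfies
\begin{equation}\label{eq:goal}
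\E[R\mid\Omega_1]=\lambda S(q,y_1).
\end{equation}
The same $V$ serves for every scoring rule.

\paragraph{Truthfulness.}
Equation~\eqref{eq:goal} holds conditionally on what the forecaster and her accomplices know and report on the task. If $\lambda\ge0$, her posterior is an optimal report, and if $\lambda>0$ it is the only one. If $\lambda=1$ whatever the irregular peers do, then they cannot change her expected payment through their reports.

\section{Elicitation with noisy ground truths}\label{sec:known}

Suppose first that the principal holds an invertible confusion matrix $A_j$ for each peer, and that it is correct whenever the peer is regular.

For a finite set $\cO$ and vectors $u_1,\dots,u_h\in\R^\cO$, define
\[
\Maj(u_1,\dots,u_h)=\sum_{x\in\cO^h}\Big(\prod_{j=1}^hu_j(x_j)\Big)e_{\mathrm{pl}(x)},
\]
where $\mathrm{pl}(x)$ is a most frequent entry of $x$, with ties broken in a fixed way. This map is linear in each argument. We apply it to vectors that may have negative entries.

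\begin{lemma}\label{lem:maj}
We have $\tot(\Maj(u_1,\dots,u_h))=\prod_j\tot(u_j)$ and $\|\Maj(u_1,\dots,u_h)\|\le\prod_j\|u_j\|$. If more than half of the $u_j$ are multiples of the same $e_o$, then $\Maj(u_1,\dots,u_h)=\big(\prod_j\tot(u_j)\big)e_o$.
\end{lemma}
\begin{proof}
The first two claims follow by expanding the products. Under the last hypothesis, every nonzero term has $\mathrm{pl}(x)=o$.
\end{proof}

\begin{theorem}\label{thm:known}
Let $n=2t+1$, and let $u_j$ be row $z_{j,1}$ of $A_j^{-1}$. Then $V=\Maj(u_1,\dots,u_n)$ is an exact surrogate with scale one.
\end{theorem}
\begin{proof}
Given $\Omega$, the $u_j$ are independent, so the expectation passes inside $\Maj$. At least $t+1$ of the conditional means equal $e_{y_1}$, and all of them sum to one. Apply Lemma~\ref{lem:maj}.
\end{proof}

For example, take two outcomes and three peers, and identify each vector with its first coordinate. Then
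\[
V=u_1u_2+u_3(u_1+u_2-2u_1u_2).
\]
If peers 1 and 2 are regular, the bracket has mean zero under either outcome. Peer 3 changes the realized payment but not its expectation.

\begin{remark}\label{rem:unique}
For $C=2$ and $n=2t+1$, no other function of the signals on task 1 is exact with scale one. Indeed, let each peer $j$ draw from some row $c_j$ of her matrix. The minority among the $c_j$ may be irregular, so the mean of $V$ is forced, and these $2^n$ product laws form a basis. If $y_1=1$ and $t$ peers draw from row 2, Jensen's inequality gives $\E V_1^2\ge\prod_{j\text{ regular}}(1+\operatorname{Var}u_j(1))$. At this threshold, exactness therefore costs a variance exponential in $t$.
\end{remark}

\section{Elicitation without verification}\label{sec:main}

We now drop the knowledge of the $A_j$. The \emph{pattern} $o(y)$ of $y\in[C]^K$ is the partition of $[K]$ into tasks with equal outcomes. Let $\cO$ be the set of patterns, and write $o^*=o(y_1,\dots,y_K)$ and $z_j=(z_{j,1},\dots,z_{j,K})$. A pattern does not depend on the names of the outcomes. Peers can therefore vote on $o^*$ even if each one's matrix is known only up to her own permutation of its rows.

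\begin{mechanism}[Sketch]\
\begin{enumerate}
\item For each voting peer $j$, use later tasks to measure the unordered rows of $A_j$.
\item Turn $z_j$ into a debiased vote $U_j\in\R^\cO$ for $o^*$.
\item Combine the votes with $\Maj$.
\item Use the order of the prior to recover the name of the outcome of task 1.
\end{enumerate}
\end{mechanism}

\subsection{Frames and their properties}

Let $\cF$ be the space of homogeneous polynomials of degree $C$ in $v_1,\dots,v_C$. We encode the unordered rows of $A$ by
\[
\chi_A(v)=\prod_{c=1}^C\Big(\sum_{z=1}^CA(c,z)v_z\Big)\in\cF .
\]
A \emph{frame} $f$ is an ordered list of $C$ distinct tasks. Let $Z_l(f)$ and $Y(f)$ be the $C\times C$ matrices with rows $e_{z_{l,k}}$ and $e_{y_k}$, for $k\in f$. For a nonempty set $J$ of peers and a peer $j\notin J$, put
\[
g_J(f)=\prod_{l\in J}\det Z_l(f)\in\{-1,0,1\},
\qquad
F_{j,J}(f)=g_J(f)\prod_{k\in f}v_{z_{j,k}}\in\cF .
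\]
The peers in $J$ act as witnesses that the frame contains each outcome once. A single regular witness cancels, in expectation, every frame that does not.

\begin{lemma}\label{lem:frame}
\emph{(a)} If $j$ is regular and $J$ contains a regular peer, then
\[
\E[F_{j,J}(f)\mid\Omega]=\E[g_J(f)\mid\Omega]\;\chi_{A_j}.
\]
\emph{(b)} If $|J|$ is even, all of $J$ is regular, and the outcomes in $f$ are i.i.d.\ with law $p$, then $\E g_J(f)=C!\prod_cp_c\prod_{l\in J}\det A_l$.
\end{lemma}

The next lemma shows that $\chi_A$ suffices to debias a vote on the pattern.

\begin{lemma}\label{lem:poly}
Let $K'$ be the least even integer with $K'\ge K$, and let $d=CK'$. There are homogeneous polynomial maps $\Delta:\cF\to\R$ and $N_z:\cF\to\R^\cO$, for $z\in[C]^K$, of degree $d$ and with $\tot(N_z)=\Delta$ on all of $\cF$, such that for every confusion matrix $A$ and every $y\in[C]^K$,
\[
\Delta(\chi_A)=(\det A)^{K'},\qquad
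\sum_z\Big(\prod_{k=1}^KA(y_k,z_k)\Big)N_z(\chi_A)=\Delta(\chi_A)\,e_{o(y)} .
\]
\end{lemma}

It remains to pass from patterns to names. Let $I_k(o)$ indicate that tasks $1,\dots,k$ lie in one block of $o$, and extend it linearly by $I_k(\Phi)=\sum_o\Phi_oI_k(o)$. By Assumption~\ref{a:tasks},
\begin{equation}\label{eq:moments}
\E[I_k(o^*)\mid\Omega_1]=\pi_{y_1}^{k-1},\qquad
\E I_k(o^*)=p_k(\pi):=\sum_c\pi_c^k .
\end{equation}
The power sums $p_1,\dots,p_C$ determine the sorted vector $\pi$. Let $\sum_{k=1}^Ca_{c,k}(\pi)x^{k-1}$ be the Lagrange polynomial that equals one at $\pi_c$ and zero at the other entries of $\pi$. If $K=C$ and $\E[\Phi\mid\Omega]=e_{o^*}$, then by \eqref{eq:moments},
\begin{equation}\label{eq:name}
V_c=\sum_{k=1}^Ca_{c,k}(\pi)\,I_k(\Phi)
\end{equation}
defines an exact surrogate with scale one.

\subsection{Asymptotic setting}

In a consistent environment, infinitely many tasks reveal the joint law of the peers' prediction signals.

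\begin{theorem}\label{thm:asym}
Let $n\ge\max(2t+1,t+3)$. In every consistent environment whose regular peers are informative, a principal who knows this joint law can compute an exact surrogate with scale one.
\end{theorem}

The proof identifies $\chi_{A_j}$ for every regular $j$ as soon as three peers are regular. The majority is needed only for the vote. The principal does not identify the irregular peers, and in general she cannot: a peer who merely shows her signals to the forecaster looks like any other.

\subsection{Finite sample analysis: a random number of tasks}

Substituting estimates into Theorem~\ref{thm:asym} would leave a bias that a coalition could steer. Moreover, if the coalition changes its behaviour over time, there is no joint law to estimate. Our main theorem overcomes both difficulties.

\begin{theorem}\label{thm:main}
Fix $C$, $t$ and $\sigma>0$, and let $n\ge2t+3$. There are a known constant $\kappa>0$ and a mechanism that outputs a label $\hat y\in[C]$ such that, in every $\sigma$-separated environment,
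\[
\Pr[\hat y=c\mid\Omega_1]=\kappa\,\mathbf 1\{c=y_1\}+\frac{1-\kappa}{C}\qquad\text{for all }c .
\]
Both $1/\kappa$ and the expected number of tasks are at most $\exp(O_{C,\sigma}(t+1))$, whatever the irregular peers do.
\end{theorem}

Thus $\hat y$ is a noisy ground truth with known error rates, and
\begin{equation}\label{eq:pay}
R=\frac1\kappa\Big(S(q,\hat y)-\frac{1-\kappa}{C}\sum_cS(q,c)\Big)
\end{equation}
has conditional mean exactly $S(q,y_1)$. The payment is bounded whenever $S$ is.

The proof rests on two lemmas. Lemma~\ref{lem:frame} measures $\chi_{A_j}$ only up to a scalar, which the coalition can manipulate. The first lemma removes this scalar exactly. A \emph{stream} is an arithmetic progression of task indices.

\begin{lemma}\label{lem:chow}
Let $n=2t+3$, and fix a peer $j$. There is a procedure that reads unused tasks from a stream and returns $X\in\cF$, with the following properties in every $\sigma$-separated environment. Whether or not $j$ is regular, $\|X\|$ and the expected number of tasks read are at most $\exp(O_{C,\sigma}(t+1))$. If $j$ is regular, then $X$ has mean $\chi_{A_j}$, conditionally on $\Omega$ and on all earlier calls.
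\end{lemma}

The number $2t+3$ comes from this lemma. A witness set must have even size, must be large enough to contain a regular peer, and must be small enough that some witness set is entirely regular.

The second lemma turns unbiased estimates of $\chi$ into an unbiased estimate of $N_z(\chi)/\Delta(\chi)$. It is a Bernoulli factory in the style of \cite{hnp}. We prove the version we need, which stays bounded and stops even on inputs that come from an irregular peer.

\begin{lemma}\label{lem:factory}
Let $\varphi$ be smooth near a compact set $\cK\subset\R^D$, with values in a finite-dimensional affine space $\mathcal A$, and let $B\ge1$. There is a procedure that draws a sample size of mean $O_{\varphi,\cK}(B^2)$ in advance, and then reads that many vectors of norm at most $B$. On every input it returns a point of $\mathcal A$ of norm at most $1+\max_\cK\|\varphi\|$. If every input has the same conditional mean $x\in\cK$ given the past, the output has mean $\varphi(x)$.
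\end{lemma}

To give all agents an incentive on all tasks, the principal secretly draws $k^*$ with $\Pr[k^*=k]=2^{-k}$. She scores task $k^*$ by \eqref{eq:pay} for every agent, with the other agents as peers and the later tasks for calibration.

\begin{corollary}\label{cor:game}
Let there be at least $2t+4$ agents, and let $S$ be a bounded SPSR. Suppose that all but at most $t$ agents are regular peers for everyone else, and that the environment is $\sigma$-separated. If agent $i$ reports $q_{i,k}$ on task $k$, her expected payment is
\[
\sum_{k\ge1}2^{-k}\,\E S(q_{i,k},y_k).
\]
\end{corollary}
\begin{proof}
Condition on $k^*=k$, and apply Theorem~\ref{thm:main} with task $k$ in the role of task 1.
\end{proof}

These are the payoffs of the game with verification. A coalition of at most $t$ agents, or one person with $t$ identities, maximizes its total payment by having each member report her posterior given the information she has. Pooling signals helps only by making the forecasts more accurate.

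\subsection{Finite sample analysis: a fixed number of tasks}

Theorem~\ref{thm:main} needs to know $\sigma$, and it may fail to stop if too many peers are uninformative. With $3t+1$ peers both drawbacks disappear, at the price of an unknown scale. Here we assume, as \cite{ssr} does, that the forecaster knows the prior. She reports a strictly decreasing prior $\pi'$ along with $q$. A principal who knows $\pi$ simply sets $\pi'=\pi$.

\begin{theorem}\label{thm:fixed}
Let $n\ge\max(3t+1,3)$ and $h=\max(2t+1,3)$. For every SPSR $S$ there is a mechanism with $2C+1+4hC^2(C+1)$ tasks whose payment satisfies, in every consistent environment,
\[
\E[R\mid\Omega_1]\le\lambda S(q,y_1),\qquad\text{with equality if }\pi'=\pi .
\]
The scale $\lambda\ge0$ depends only on the joint law of the peers' prediction signals. It is positive if at least $h$ regular peers are informative, and in particular if all of them are. When $\lambda>0$, the inequality is strict for $\pi'\ne\pi$. If $\pi$ is known, the same tasks yield an exact surrogate with scale $\lambda$.
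\end{theorem}

Truthful reporting is therefore optimal against all consistent behaviour of the peers, and uniquely so when enough regular peers are informative. This is dominant truthfulness in the sense of \cite{ssr}, now in the presence of side information.

The idea is that every committee $G$ of $h$ peers has a regular majority. It therefore produces an exact vote with some scale $\lambda_G$, which may be zero or negative. Multiplying the vote by an independent estimate of $\lambda_G$ squares the scale. We then sum over all committees, one of which is entirely regular.

\section{Lower bounds}\label{sec:lower}

A \emph{scoring mechanism} pays for a forecast as a function of that forecast, the peers' reports on all tasks, and its own coins. This is the design space of \cite{ssr}. Call it \emph{$t$-proper} if the forecaster's posterior uniquely maximizes her expected payment, assumed finite, in every consistent environment with at most $t$ irregular peers whose regular peers are informative. No recovery of scores is required.

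\begin{theorem}\label{thm:lower}
Let $t\ge1$. The following hold even if the principal knows $\pi$ and the outcomes of all tasks other than task 1.
\begin{enumerate}
\item[(i)] If $n\le2t$, no scoring mechanism is $t$-proper, even with infinitely many tasks.
\item[(ii)] If $n\le3t$, there is no $t$-proper scoring mechanism that, for each forecast, has bounded payments and stops almost surely in all these environments.
\item[(iii)] If $n\le3t$, no mechanism with a fixed number of tasks gives an exact surrogate with positive scale in all consistent $\sigma$-separated environments, for any $\sigma$ for which such environments exist.
\end{enumerate}
\end{theorem}

The proof needs no coordinated misreporting, only a forecaster who knows something about the noise of $t$ peers. The one-third bound arises because $t$ peers who appear uninformative may be regular and very weak. The remaining $n-t$ peers must then have a regular majority of their own. Parts (ii) and (iii) show that, for $n\le3t$, Theorem~\ref{thm:main} needs both the bound $\sigma$ and the random number of tasks.

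\section{Concluding remarks}\label{sec:con}

An independent and informative majority of peers is enough to score forecasts exactly as a verifier would in expectation. With a fixed number of tasks, a two-thirds majority is needed and suffices.

Three limitations remain. First, we do not know whether $2t+3$ in Theorem~\ref{thm:main} can be lowered to $2t+1$ for $t\ge2$. Second, our constants are large. Remark~\ref{rem:unique} shows that an exponential cost is inherent at $n=2t+1$, but the cost should fall with more peers. Third, our guarantees concern deviations by at most $t$ agents in total, and they do not exclude equilibria in which everyone is uninformative.

\appendix
\section*{\LARGE Appendix}
\section{Missing proofs}

\subsection{Proof of Lemma~\ref{lem:frame}}

Given $\Omega$, the rows of $Z_l(f)$ are independent, and the determinant is linear in each row. For a regular peer $l$ this gives
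\begin{equation}\label{eq:det}
\E[\det Z_l(f)\mid\Omega]=\det(Y(f)A_l)=\det Y(f)\,\det A_l .
\end{equation}
Different peers are independent given $\Omega$, since the irregular peers' signals are then constants. Hence, for regular $j$,
\[
\E[F_{j,J}(f)\mid\Omega]=\E[g_J(f)\mid\Omega]\prod_{k\in f}\Big(\sum_zA_j(y_k,z)v_z\Big).
\]
If the outcomes in $f$ are distinct, the last product is $\chi_{A_j}$. Otherwise $\det Y(f)=0$, and a regular member of $J$ makes $\E[g_J(f)\mid\Omega]=0$. This proves (a).

For (b), note that $(\det Y(f))^{|J|}$ is the indicator that the outcomes are distinct. That event has probability $C!\prod_cp_c$. \qed

\subsection{Proof of Lemma~\ref{lem:poly}}

For an invertible $C\times C$ matrix $A$, put
\[
n_{z,o}(A)=(\det A)^{K'}\sum_{x\in[C]^K:\;o(x)=o}\ \prod_{k=1}^KA^{-1}(z_k,x_k).
\]
By Cramer's rule, this is a polynomial of degree at most $d$ in the entries of $A$. Permuting the rows of $A$ permutes the columns of $A^{-1}$. The set $\{x:o(x)=o\}$ is closed under renaming outcomes, and $K'$ is even. So $n_{z,o}$ and $(\det A)^{K'}$ are invariant under row permutations.

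We use the fundamental theorem on vector invariants of the symmetric group \cite[Chapter II, \S3]{weyl}. It states that every real polynomial in the entries of $A$ that is invariant under row permutations is a polynomial in the coefficients of $\prod_c(1+\sum_zA(c,z)v_z)$.

The nonconstant generators are homogeneous of positive degree. An invariant of degree at most $d$ is therefore a polynomial of degree at most $d$ in them. For stochastic $A$, the product above equals $\chi_A(\mathbf 1+v)$, so each generator is a linear function of $\chi_A$. Since $\chi_A(\mathbf 1)=1$, we may multiply each term by a power of the linear function $\chi\mapsto\chi(\mathbf 1)$ to make its degree exactly $d$. We obtain homogeneous $\Delta$ and $N_{z,o}$ with $\Delta(\chi_A)=(\det A)^{K'}$ and $N_{z,o}(\chi_A)=n_{z,o}(A)$ for all stochastic $A$.

For invertible stochastic $A$, the identity $A^{-1}\mathbf 1=\mathbf 1$ gives $\sum_on_{z,o}(A)=(\det A)^{K'}$, and $AA^{-1}=I$ gives the last formula of the lemma. Both identities extend to singular $A$ by continuity.

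Finally, fix a pattern $o_0$ and redefine $N_{z,o_0}=\Delta-\sum_{o\ne o_0}N_{z,o}$. This changes no value at any $\chi_A$, and it makes $\tot(N_z)=\Delta$ everywhere. \qed

\subsection{Proof of Theorem~\ref{thm:asym}}

For distinct peers $i,j,l$, the principal knows $D_{il}=\E g_{\{i,l\}}(f)$ and $Q_{j,il}=\E F_{j,\{i,l\}}(f)$. Call a pair $(l,\chi)$, with $l\ne j$ and $\chi\in\cF$, a \emph{certificate} for $j$ if
\[
D_{jl}\ne0\qquad\text{and}\qquad Q_{j,il}=D_{il}\,\chi\quad\text{for all }i\notin\{j,l\}.
\]

Let $j$ be regular. By Lemma~\ref{lem:frame}, $(l,\chi_{A_j})$ is a certificate for every other regular $l$. Conversely, let $(l,\chi)$ be any certificate for $j$. Since $n-t\ge3$, there is a regular $i\notin\{j,l\}$. Put $\theta=\E[\det Y(f)\det Z_l(f)]$. By \eqref{eq:det}, $D_{jl}=\theta\det A_j$ and $D_{il}=\theta\det A_i$. Hence $\theta\ne0$ and $D_{il}\ne0$. Lemma~\ref{lem:frame}(a) gives $Q_{j,il}=D_{il}\chi_{A_j}$, so $\chi=\chi_{A_j}$.

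Take $K=C$. For $j\le2t+1$, choose a certificate with $\Delta(\chi)\ne0$ and set $U_j=N_{z_j}(\chi)/\Delta(\chi)$. If there is no such certificate, let $U_j$ be a fixed basis vector. The $U_j$ sum to one and are independent given $\Omega$. The regular ones have conditional mean $e_{o^*}$ by Lemma~\ref{lem:poly}. By Lemma~\ref{lem:maj}, $\Phi=\Maj(U_1,\dots,U_{2t+1})$ satisfies $\E[\Phi\mid\Omega]=e_{o^*}$.

The principal can compute $\E I_k(\Phi)=p_k(\pi)$ from the joint law, and hence $\pi$. She returns \eqref{eq:name}. \qed

\subsection{Proof of Lemma~\ref{lem:chow}}

Write $\E_\Omega$ and $\Pr_\Omega$ for conditioning on $\Omega$ and on all earlier calls. The starting index of this call is determined by earlier tasks and coins, so Assumptions~\ref{a:regular} and~\ref{a:tasks} apply to the tasks it reads.

\paragraph{One block.}
Let $\nu$ be the even number among $t+1$ and $t+2$. Let $\cJ$ be the family of $\nu$-element sets of peers other than $j$. Every set in $\cJ$ contains a regular peer. Some set in $\cJ$ is entirely regular, because $n-1-t=t+2$.

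A \emph{block} $b=(f,f')$ is a pair of disjoint frames, and so has $m=2C$ tasks. Put
\[
L(b)=\frac1{|\cJ|}\sum_{J\in\cJ}g_J(f)g_J(f'),\qquad
F(b)=\frac1{|\cJ|}\sum_{J\in\cJ}F_{j,J}(f)g_J(f').
\]
Then $|L(b)|\le1$ and $\|F(b)\|\le1$. The two frames are independent given $\Omega$. For regular $j$, Lemma~\ref{lem:frame}(a) therefore gives
\begin{equation}\label{eq:block}
\E_\Omega F(b)=\E_\Omega L(b)\;\chi_{A_j}.
\end{equation}

\paragraph{The procedure.}
Define
\[
\gamma=\frac{\big(C!\,(\sigma/2)^C\sigma^\nu\big)^2}{4|\cJ|},\qquad
M_r=r^2\Big\lceil\frac{20m}{\gamma^2}+\frac{8C}{\sigma}\Big\rceil,\qquad
\eta_r=\frac1{\gamma^2M_r}.
\]
We have $\gamma\le1$ because $\sigma\le1/C$, and $\eta_r\le1/(80r^2)$. Let $\psi(x)=\min\{1,\max\{0,x/\gamma-1\}\}$ and $w(x)=\psi(x)/x$, with $w(0)=0$. Then $0\le w\le\psi/\gamma$, and $w$ is $\gamma^{-2}$-Lipschitz.

In round $r=1,2,\dots$, take the next $mM_r$ tasks of the stream, order them uniformly at random, and cut them into blocks $b_1,\dots,b_{M_r}$. Let $\bar L=M_r^{-1}\sum_iL(b_i)$ and $\bar L_{-i}=\bar L-L(b_i)/M_r$. Set
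\[
X_r=\frac1{M_r}\sum_iw(\bar L_{-i})F(b_i),\qquad
\ell_r=\frac1{M_r}\sum_iw(\bar L_{-i})L(b_i),\qquad
\rho_r=\frac{\psi(\bar L)+\eta_r}{1+2\eta_r}.
\]
Stop with probability $\rho_r\in(0,1)$. If $\tau$ is the stopping round, return
\[
X=\frac{X_\tau}{\rho_\tau}\prod_{r<\tau}\frac{1-\ell_r}{1-\rho_r}.
\]

\paragraph{The output is bounded.}
We have $|w(\bar L_{-i})-w(\bar L)|\le\eta_r$. Hence $|\ell_r-\psi(\bar L)|\le\eta_r$ and $\|X_r\|\le(\psi(\bar L)+\eta_r)/\gamma$. It follows that
\begin{equation}\label{eq:ratios}
\frac{\|X_r\|}{\rho_r}\le\frac{1+2\eta_r}{\gamma},\qquad
\frac{|1-\ell_r|}{1-\rho_r}\le1+2\eta_r .
\end{equation}
Since $\prod_r(1+2\eta_r)<2$, we get $\|X\|\le2/\gamma$ on every input.

\paragraph{The procedure stops.}
Call a round \emph{balanced} if every outcome has frequency at least $\sigma/2$ in it. Given the past, Assumption~\ref{a:tasks} and Chebyshev's inequality show that round $r$ is unbalanced with probability at most $4C/(\sigma mM_r)\le1/2$.

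Fix $\Omega$ and a balanced round. Let $Q_k$ be the conditional law of the vector of prediction signals on task $k$, and let $\bar Q$ be the average of the $Q_k$ over the round. Let $\mu$ be the mean of $L$ on $m$ independent draws from $\bar Q$. Then $\mu$ is the average over $J\in\cJ$ of the squared mean of $g_J$. Applying Lemma~\ref{lem:frame}(b) to an entirely regular $J$ gives $\mu\ge4\gamma$.

Two different blocks consist of $2m$ tasks sampled without replacement. Compare this with sampling indices with replacement and drawing fresh signals for each. Under the latter scheme, $(L(b_1)-\mu)(L(b_2)-\mu)$ has mean zero. This product is at most $4$ in absolute value, and the two schemes differ in total variation by at most $2m/M_r$. Hence
\[
\E_\Omega(\bar L-\mu)^2\le\frac4{M_r}+\frac{16m}{M_r}\le\frac{20m}{M_r}\le\gamma^2 .
\]
So $\bar L\ge2\gamma$ with probability at least $3/4$. In that case $\psi(\bar L)=1$ and $\rho_r\ge2/3$.

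Each round therefore stops with probability at least $1/4$, given the past. The expected number of tasks is at most $\sum_r(3/4)^{r-1}mM_r=O(mM_1)$. Both this quantity and $2/\gamma$ are $\exp(O_{C,\sigma}(t+1))$. Moreover, $\Pr_\Omega[\tau>s]\to0$ almost surely as $s\to\infty$.

\paragraph{The output is unbiased.}
Let $j$ be regular, and put $\lambda_r=\E_\Omega\ell_r$. Given $\Omega$ and the random order, $\bar L_{-i}$ is independent of the signals in $b_i$. So \eqref{eq:block} gives $\E_\Omega X_r=\lambda_r\chi_{A_j}$. The rounds use disjoint tasks and are independent given $\Omega$. Averaging first over the stopping coins, we obtain
\[
\E_\Omega\big[X\mathbf 1\{\tau\le s\}\big]
=\sum_{r\le s}\lambda_r\prod_{r'<r}(1-\lambda_{r'})\;\chi_{A_j}
=\Big(1-\prod_{r\le s}(1-\lambda_r)\Big)\chi_{A_j}.
\]
By \eqref{eq:ratios},
\[
\Big|\prod_{r\le s}(1-\lambda_r)\Big|\le\E_\Omega\prod_{r\le s}|1-\ell_r|
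\le2\,\E_\Omega\prod_{r\le s}(1-\rho_r)=2\Pr\nolimits_\Omega[\tau>s]\longrightarrow0 .
\]
Bounded convergence gives $\E_\Omega X=\chi_{A_j}$. \qed

\subsection{Proof of Lemma~\ref{lem:factory}}

Choose a smooth cutoff $\xi:\R^D\to[0,1]$ that equals one on $\cK$. Take it compactly supported in the open set where $\varphi$ is defined and $\|\varphi\|<\max_\cK\|\varphi\|+1/2$. Replace $\varphi$ by $\xi\varphi+(1-\xi)\varphi(x_0)$ for some $x_0\in\cK$. Now $\varphi$ is smooth on $\R^D$, has bounded derivatives, takes values in $\mathcal A$, and satisfies this norm bound everywhere.

Round each input $X$ as follows. Choose a coordinate $a$ uniformly, and output $\pm DBe_a$ with probability $(1\pm X_a/B)/2$. If the inputs have conditional mean $x$, the rounded vectors are i.i.d., with a law $p$ on $2D$ points whose mean is $x$. Write $G(p)=\varphi(\text{mean of }p)$, and define
\[
\zeta(p)=\tfrac12\sum_{a,b}\partial_a\partial_bG(p)\,\big(p_a\mathbf 1\{a=b\}-p_ap_b\big),\qquad
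G_s=G-\zeta/s .
\]
The function $G_s$ takes values in $\mathcal A$. We have $\|\zeta\|=O(B^2)$, and both the third derivatives of $G$ and the Lipschitz constant of $\zeta$ are $O(B^3)$.

Take any list of $2s$ rounded vectors, with empirical law $\hat p$. Let $p'$ be the empirical law of a uniformly random half, and let $\E'$ average over this choice. Then $p'$ has mean $\hat p$ and covariance $(\operatorname{diag}\hat p-\hat p\hat p^{\top})/(2s-1)$. Hoeffding's inequality for sampling without replacement gives $\E'\|p'-\hat p\|^3=O(s^{-3/2})$. By Taylor's theorem,
\[
\E'G_s(p')=G(\hat p)+\frac{\zeta(\hat p)}{2s-1}-\frac{\zeta(\hat p)}{s}+O(B^3s^{-3/2})
=G_{2s}(\hat p)+O(B^3s^{-3/2}).
\]
Thus $\delta_s=G_{2s}(\hat p)-\E'G_s(p')$ has norm $O(B^3s^{-3/2})$ on \emph{every} list.

Let $s_r=2^rs_0$. Draw $r\ge0$ with probability $\omega_r$ proportional to $2^{-3r/2}$, and read $2s_r$ inputs. Return $G_{s_0}(\hat p_{s_0})+\delta_{s_r}/\omega_r$, where $\hat p_s$ is the empirical law of the first $s$ rounded inputs.

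The mean sample size is $O(s_0)$. The output lies in $\mathcal A$, within $O(B^2/s_0+B^3s_0^{-3/2})$ of $G(\hat p_{s_0})$. This distance is at most $1/2$ for a suitable $s_0=O(B^2)$. Finally, for i.i.d.\ rounded inputs, $\E\delta_s=\E G_{2s}(\hat p_{2s})-\E G_s(\hat p_s)$. The mean of the output therefore telescopes to $\lim_r\E G_{s_r}(\hat p_{s_r})=G(p)=\varphi(x)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Discard peers until $n=2t+3$, and take $K=C$.

\paragraph{A run.}
A run starts at a task beyond all those read so far. Its first $C$ tasks define the pattern $o^*$ and the vectors $z_j$. The subsequent tasks are dealt cyclically into $2t+1$ streams, one for each peer $j\le2t+1$. The streams are fixed when the run starts, so the time spent in one stream does not affect which tasks another reads.

In stream $j$, call Lemma~\ref{lem:chow} repeatedly. Feed the results to Lemma~\ref{lem:factory}, with
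\[
\cK=\{\chi_A:A\text{ stochastic},\ |\det A|\ge\sigma\},\qquad
\varphi(\chi)=\big(N_z(\chi)/\Delta(\chi)\big)_{z\in[C]^C},
\]
and with $\mathcal A$ the space of tables whose rows sum to one. Let $U_j$ be row $z_j$ of the resulting table. For every $j$, we have $\tot(U_j)=1$ and $\|U_j\|\le\Gamma$, where $\Gamma$ depends only on $C$ and $\sigma$. The run returns $\Phi=\Maj(U_1,\dots,U_{2t+1})$.

Condition on $\Omega$ and on all earlier runs. The $U_j$ are then functions of disjoint sets of independent signals and coins, so they are independent. For regular $j$, the table has mean $\varphi(\chi_{A_j})$ and is independent of $z_j$. Hence $U_j$ has mean $e_{o^*}$ by Lemma~\ref{lem:poly}. At least $t+1$ voters are regular, so Lemma~\ref{lem:maj} gives
\begin{equation}\label{eq:run}
\E[\Phi\mid\Omega,\text{ earlier runs}]=e_{o^*},\qquad\tot(\Phi)=1,\qquad\|\Phi\|\le\Gamma^{2t+1}.
\end{equation}
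A run occupies at most $C$ tasks plus $2t+1$ times the total number read in its streams. Its expected length is therefore $\exp(O_{C,\sigma}(t+1))$.

\paragraph{Naming the outcome.}
Perform a first run starting at task 1, with result $\Phi^0$. By \eqref{eq:run} and \eqref{eq:moments}, $\E[I_k(\Phi^0)\mid\Omega_1]=\pi_{y_1}^{k-1}$.

Then perform further runs $\Phi^1,\Phi^2,\dots$. By Assumption~\ref{a:tasks}, the first $C$ outcomes of each are i.i.d.\ with law $\pi$, given $\Omega_1$ and all earlier runs. Under this conditioning, the bounded vector $(I_k(\Phi^i))_{k\le C}$ therefore has mean $(p_k(\pi))_{k\le C}$.

On strictly decreasing vectors in $\R^C$, the power-sum map is injective by Newton's identities. Its Jacobian is a rescaled Vandermonde matrix, and so is invertible. Hence the coefficients $a_{c,k}$ are smooth functions of the power sums near the compact image of the $\sigma$-separated priors. They lie in the affine space defined by $\sum_ca_{c,k}=\mathbf 1\{k=1\}$.

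Apply Lemma~\ref{lem:factory} to the later runs. It gives estimates $\hat a_{c,k}$ in this affine space, of total norm at most some $\alpha=\alpha(C,\sigma)$, with $\E[\hat a_{c,k}\mid\Omega_1,\Phi^0]=a_{c,k}(\pi)$. The expected number of runs is $\exp(O_{C,\sigma}(t+1))$, which gives the stated bound on tasks.

Put $V_c=\sum_k\hat a_{c,k}I_k(\Phi^0)$. As in \eqref{eq:name}, $\E[V\mid\Omega_1]=e_{y_1}$. Also $\tot(V)=1$ and $|V_c|\le\alpha\Gamma^{2t+1}$. Let $\kappa=1/(1+C\alpha\Gamma^{2t+1})$. The numbers $\kappa V_c+(1-\kappa)/C$ are then nonnegative and sum to one. Drawing $\hat y$ from this distribution gives the stated conditional law. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

Take $K=2C+1$, so that $d=2C(C+1)$. Split the remaining $2hdC$ tasks into two sets of $hd$ frames each. Let $\tilde N_z$ and $\tilde\Delta$ be the symmetric $d$-linear maps whose diagonals are $N_z$ and $\Delta$. Write $\Omega_{\le K}=(\Omega_1,\dots,\Omega_K)$.

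\paragraph{Recovering the pattern.}
Fix a committee $G$ of $h$ peers. Give each $j\in G$ her own $d$ frames $f_1,\dots,f_d$ from the first set, and put
\[
U_j=\tilde N_{z_j}\big(F_{j,G\setminus j}(f_1),\dots,F_{j,G\setminus j}(f_d)\big),\qquad
\Phi_G=\Maj\big((U_j)_{j\in G}\big).
\]
Let $Q_j=\E F_{j,G\setminus j}(f)$ and $\lambda_G=\prod_{j\in G}\Delta(Q_j)$. The frames are i.i.d.\ and independent of the first $K$ tasks. Hence the $U_j$ are independent given $\Omega_{\le K}$. Averaging $U_j$ over its frames gives $N_{z_j}(Q_j)$, whose coordinates sum to $\Delta(Q_j)$ whatever $z_j$ is.

The regular members of $G$ form a majority, and there are at least two of them. For regular $j$, Lemma~\ref{lem:frame}(a) therefore shows that $Q_j$ is a multiple of $\chi_{A_j}$. By homogeneity and Lemma~\ref{lem:poly}, $\E[U_j\mid\Omega_{\le K}]$ is a multiple of $e_{o^*}$. Lemma~\ref{lem:maj} gives $\E[\Phi_G\mid\Omega_{\le K}]=\lambda_Ge_{o^*}$.

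Distribute the second set of frames in the same way, and let $\Lambda_G$ be the product over $j\in G$ of the corresponding values of $\tilde\Delta$. It has mean $\lambda_G$ and is independent of $(\Phi_G,\Omega_{\le K})$. Different committees may reuse the same tasks. With $\Phi=\sum_G\Lambda_G\Phi_G$, we obtain
\[
\E[\Phi\mid\Omega_{\le K}]=\lambda e_{o^*},\qquad\lambda=\sum_G\lambda_G^2\ge0 .
\]
Suppose $G$ consists of informative regular peers. Since $h-1$ is even, Lemma~\ref{lem:frame} shows that each $Q_j$ is a nonzero multiple of $\chi_{A_j}$. Thus $\lambda_G\ne0$ and $\lambda>0$. If $\pi$ is known, \eqref{eq:name} turns $\Phi$ into an exact surrogate with scale $\lambda$.

\paragraph{Using the reported prior.}
Let $H(x)=\sum_{k=1}^{2C}H_kx^{k-1}$ be the Hermite interpolant with $H(\pi'_c)=S(q,c)$ and $H'(\pi'_c)=0$ for all $c$. Put $\mathcal D=\sum_{k=2}^C(p_k(\pi)-p_k(\pi'))^2$.

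There is a constant $\beta_0$, depending only on $\pi'$, such that $\sum_c(\pi_c-\pi'_c)^2\le\beta_0\mathcal D$ for every weakly decreasing probability vector $\pi$. Near $\pi'$, this follows from the invertible Jacobian of the power-sum map. Away from $\pi'$, it follows from compactness and injectivity. With $\beta=1+\frac12\beta_0\max_{[0,1]}|H''|$, Taylor's theorem gives
\begin{equation}\label{eq:hermite}
H(\pi_c)-\beta\mathcal D\le S(q,c)-\mathcal D\qquad\text{for all }c,
\end{equation}
with equality when $\pi'=\pi$.

Let $I'_k$ indicate that tasks $2,\dots,k+1$ have equal outcomes. Let $I''_k$ indicate the same for tasks $C+2,\dots,C+k+1$. For $k\le C$, these are functions of the pattern, are independent of each other and of $\Omega_1$, and have mean $p_k(\pi)$. Define
\[
\Psi(o)=\sum_{k=1}^{2C}H_kI_k(o)-\beta\sum_{k=2}^C\big(I'_k(o)-p_k(\pi')\big)\big(I''_k(o)-p_k(\pi')\big),
\]
and pay $R=\sum_o\Phi_o\Psi(o)$. By \eqref{eq:moments}, $\E[R\mid\Omega_1]=\lambda\,(H(\pi_{y_1})-\beta\mathcal D)$. The theorem follows from \eqref{eq:hermite}, since $\mathcal D>0$ whenever $\pi'\ne\pi$. \qed

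\subsection{Proof of Theorem~\ref{thm:lower}}

Partition the peers into groups $G_0,G_1,G_2$ of size at most $t$, with $G_0$ empty in part (i). Let $A^\theta=\theta I+(1-\theta)\mathbf 1\mathbf 1^{\top}/C$, which has determinant $\theta^{C-1}$. Fix $\theta_0\in(0,1)$.

For $0\le\theta\le\theta_0$, let $\mathcal E_\theta$ be the following environment. Tasks are i.i.d., and all peers report point masses, independently given the outcome. Peers in $G_1\cup G_2$ have matrix $A^{\theta_0}$, and peers in $G_0$ have matrix $A^\theta$. If $\theta>0$, all peers are informative, so we may declare either $G_1$ or $G_2$ irregular. If $\theta=0$, we declare $G_0$ irregular.

\paragraph{Parts (i) and (ii).}
Suppose that a mechanism as in the statement exists. Fix distinct forecasts $a$ and $b$ of full support. Let $D_\theta(c_0,c_1,c_2)$ be the expected payment for $a$ minus that for $b$ in the following experiment. On task 1, the members of each $G_i$ draw independently from row $c_i$ of their matrices. All other tasks follow $\mathcal E_\theta$.

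Let $\theta>0$, and let $\mu$ be a law on $[C]^2$ with first marginal $a$. Declare $G_2$ irregular, and let $P(z\mid c)>0$ be the law of its reports under row $c$. Given the outcome $y$ and these reports $z$, give the forecaster a signal $*$ with probability
\[
\varepsilon\,\frac{\sum_{c_2}\mu(y,c_2)P(z\mid c_2)}{\pi_yP(z\mid y)},
\]
where $\varepsilon>0$ is small enough that this is at most one. Given $*$, her posterior is $a$. Her belief about the reports on task 1 is that of the experiment $(c_1,c_1,c_2)$ with $(c_1,c_2)\sim\mu$. Properness therefore gives
\[
\sum_{c_1,c_2}\mu(c_1,c_2)D_\theta(c_1,c_1,c_2)>0 .
\]
Exchanging the roles of $G_1$ and $G_2$ shows that $\sum\mu(c_1,c_2)D_\theta(c_2,c_1,c_2)<0$ whenever the second marginal of $\mu$ is $b$.

We claim that $D_\theta\to D_0$ as $\theta\to0$. In part (i), nothing depends on $\theta$. In part (ii), every report profile on task 1 has positive probability in $\mathcal E_0$, so the mechanism stops almost surely given each profile. For large $M$, it thus stops within $M$ tasks with probability close to one. The law of the first $M$ tasks is continuous in $\theta$, and the payments are bounded. This proves the claim.

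The function $D_0$ does not depend on $c_0$, so write it as $D(c_1,c_2)$. We have shown that $\langle\mu,D\rangle\ge0$ when the first marginal of $\mu$ is $a$, and that $\langle\mu,D\rangle\le0$ when the second marginal is $b$. Hence $\langle a\otimes b,D\rangle=0$. For small $\delta>0$, the measure $(1+\delta)\,a\otimes b-\delta\operatorname{diag}(a)$ is a law with first marginal $a$. Therefore $\langle\operatorname{diag}(a),D\rangle\le0$.

Now consider, in $\mathcal E_0$, a forecaster who has a conditionally independent signal with posterior $a$. Properness requires $\langle\operatorname{diag}(a),D\rangle>0$, a contradiction.

\paragraph{Part (iii).}
Choose $\theta_0$ with $\theta_0^{C-1}>\sigma$. Let $W_\theta(c_0,c_1,c_2)$ be the mean of the surrogate $V$ in the experiment above. The number of tasks is fixed, so $W_\theta$ is a polynomial in $\theta$.

For $\theta$ near $\theta_0$, the environment is $\sigma$-separated with either $G_2$ or $G_1$ declared irregular. Exactness in these two cases gives
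\[
W_\theta(1,1,1)=W_\theta(1,1,2)\in\R e_1,\qquad W_\theta(2,1,2)\in\R e_2 .
\]
These are polynomial identities in $\theta$, so they also hold at $\theta=0$. There the first argument is irrelevant, and so
\[
W_0(1,1,1)=W_0(1,1,2)=W_0(2,1,2)\in\R e_1\cap\R e_2=\{0\}.
\]
The scale in the $\sigma$-separated environment $\mathcal E_0$ is therefore zero. \qed

\end{document}
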